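\documentclass[11pt,a4paper]{article}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\K}{\mathcal K}
\title{A direct proof of global existence for ternary Darcy--Maxwell--Stefan diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bothe's global existence theorem for ternary Darcy--Maxwell--Stefan diffusion with impermeable walls. All three cases are covered: small initial mean oscillation, two dilute species, and arbitrary smooth profiles at low density near two families of coefficients. Each case is a continuity argument based on two local estimates for nearly triangular systems, which we deduce from scalar parabolic theory. Ancient solutions, a modified entropy, comparison with fast and slow reference solutions, and stability of equilibria are not needed. The low-density threshold depends on the profile only through its $W^{2,p}$ norm and a lower bound for its total density.
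\end{abstract}

\section{Introduction and main results}

A gas mixture in a porous medium moves in two ways. The pressure gradient carries all species with one Darcy velocity, and interspecies friction governs their relative motion. When the molar masses differ, each motion drives the other, and the resulting parabolic system has no evident maximum principle. Bothe \cite[Theorem~1.1]{B} found three regimes in which its classical solutions are nevertheless global.

These regimes share an elementary feature. In each of them the relevant diffusion matrix is locally close to a triangular one, so the regularity theory of a single equation applies. We build the whole proof on this fact.

Throughout, $\Omega\subset\R^d$ is a bounded connected domain of class $C^{2,\alpha}$, where $d\ge2$ and $0<\alpha<1$. We fix $p>d+2$.

\subsection{Equations and solution class}

The unknown $r=(r_1,r_2,r_3)$ is the vector of partial mass densities. The constants are the inverse molar masses $m_i>0$, the frictions $f_{ij}=f_{ji}>0$, and $\lambda,\nu>0$. Put
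\[
 \rho=r_1+r_2+r_3,\qquad y=r/\rho,\qquad P=m\cdot r,\qquad
 M=\diag(m_i),\qquad E=\one^\perp .
\]
The molar density $P$ is called $C$ in \cite{B}. With
$(B_yJ)_i=\sum_{j\ne i}f_{ij}(y_jJ_i-y_iJ_j)$, the system is
\begin{equation}\label{eq:model}
 r_t=\Div F,\qquad F=\lambda r\nabla P+\nu J,\qquad
 B_yJ=M\nabla r-y\nabla P,\qquad \textstyle\sum_iJ_i=0,
\end{equation}
with $F_i\cdot n=0$ on $\partial\Omega$. The mass of each species is therefore conserved.

A subscript $\mathrm N$ indicates the condition $\partial_nr=0$. Data are called compatible if they belong to $X_\gamma=W_{\mathrm N}^{2-2/p,p}(\Omega;\R^3)\subset C^1(\bar\Omega;\R^3)$, and positive if every component is positive on $\bar\Omega$.

\begin{definition}\label{def:sol}
A classical solution on $[0,T_*)$ is a positive solution in
\[
 W^{1,p}(0,T;L^p)\cap L^p(0,T;W^{2,p}_{\mathrm N})\cap C([0,T];X_\gamma)
 \qquad\text{for all }T<T_*
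\]
that also lies in $C^1((0,T_*);C(\bar\Omega))\cap C((0,T_*);C^2(\bar\Omega))$. It is global if $T_*=\infty$.
\end{definition}

\subsection{Global existence}

Write $D_R(x)=\{x'\in\Omega:|x'-x|<R\}$, let $(v)_D$ be the mean of $v$ over $D$, and set
\[
 [v]_{\mathrm{BMO}_2}^2=\sup_{x\in\bar\Omega,\ R>0}\big(|v-(v)_{D_R(x)}|^2\big)_{D_R(x)} .
\]

\begin{theorem}[Bothe \cite{B}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item Given the coefficients and $0<L_0<U_0<\infty$, there is $\delta_0>0$ with the following property. Let $r^0\in X_\gamma$ be positive with $L_0\le\rho^0\le U_0$. If
\[
 [r^0]_{\mathrm{BMO}_2}\le\delta_0
 \qquad\text{or}\qquad
 \Big\|\sum_{j\ne i}r_j^0\Big\|_\infty\le\delta_0\ \text{ for some }i,
\]
then \eqref{eq:model} has a unique global classical solution with initial value $r^0$.
\item Let $(m^*,f^*)$ be positive parameters of one of the forms
\[
 \textup{(I)}\ \ f^*_{ij}=a\,m_i^*m_j^*,\qquad\qquad
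 \textup{(II)}\ \ m_2^*=m_3^*=m_b,\quad f_{12}^*=f_{13}^*=a,\quad f_{23}^*=b .
\]
For all $(m,f)$ in an open neighborhood of $(m^*,f^*)$ the following holds. If $r^0$ is smooth, positive and compatible, then the initial value $\delta r^0$ gives a unique global classical solution for all sufficiently small $\delta>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Uniqueness is contained in Lemma~\ref{lem:local}. Part~1 consists of Theorems~\ref{thm:bmo} and~\ref{thm:dilute}. Part~2 follows from Theorem~\ref{thm:low} and Lemma~\ref{lem:families}.
\end{proof}

In part~1, $\delta_0$ does not depend on $\nabla r^0$ or on the minima of the $r_i^0$. In family (II) the ratios $m_1^*/m_b$ and $a/b$ are arbitrary and independent. The assumptions $d\le3$, $m_1^*\ne m_b$ and $a\ne b$ of \cite{B} are not used. We do not treat the further theorems of that paper, such as those on binary characteristic regions, invariant curves and continuation tests.

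\subsection{Structure of the proofs}

\paragraph{Two local estimates.}
Lemma~\ref{lem:holder} gives a H\"older bound when the diffusion matrix is close to a measurable triangular matrix. Lemma~\ref{lem:lp} turns small oscillation into a $W^{2,1}_p$ bound, and hence into a gradient bound. In the second lemma the coefficients may be rough in time.

\paragraph{Finite density.}
For small mean oscillation, the usual relative entropy keeps $r$ near a local mean of the data. For two dilute species, the matrix is nearly triangular, which gives $|\nabla r|\le Ct^{-1/2}$ for small times. An $L^q$ estimate with $q$ increasing in time from $1$ to $2$ then keeps these species dilute.

\paragraph{Low density.}
We assume $|\nabla\rho|\le K$. This makes $\nabla\rho$ a bounded source in a nearly triangular system for the composition. The two lemmas then bound the $W^{2,1}_p$ seminorm of $\rho$, uniformly in the density scale and in the length of the time interval. As the density tends to zero, $\rho$ approaches a solution of a scalar equation. The same lemmas bound the gradient of that solution independently of $K$, which closes the argument.

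\subsection{Relation to earlier work}

\paragraph{Darcy and Maxwell--Stefan models.}
The constitutive law is that of Brust et al.\ \cite{brust}. Darcy transport without relative diffusion is analyzed in \cite{DJ}. For isobaric Maxwell--Stefan diffusion, weak solutions are constructed in \cite{JS} and local strong solutions in \cite{HMPW}. Global strong solutions for three species of equal molar mass are obtained in \cite{ternary}.

The only earlier proof of Theorem~\ref{thm:main} known to us is the one in \cite{B}. It excludes gradient blow-up through a Liouville property of ancient solutions. At low density it follows a fast reference solution, then a slow one, and ends with a uniform stability estimate at equilibrium. We use none of its results, but we take several ideas from it:
\begin{itemize}
\item the algebra of Section~\ref{sec:algebra} and the triangular reduction at the parameters (I) and (II), from \cite[Sections~2 and~9.1]{B};
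\item the first-exit scheme with exponential weights at scale $\sqrt t$, including the dyadic estimate and the control of $\rho$ by the entropy production, from \cite[Sections~4.2 and~4.3]{B};
\item the Gibbs coordinate $W$, from \cite[Section~9.2]{B}.
\end{itemize}

\paragraph{Triangular systems.}
The regularizing role of triangular structure is well known. It appears in Amann's global theory \cite{amann} and, for ternary Maxwell--Stefan diffusion, in \cite{BGS}. Nearly triangular systems are studied by Le \cite{le}. We claim no novelty for Section~\ref{sec:estimates}. It combines Campanato's comparison method \cite{campanato}, freezing in space only as in Krylov \cite{krylov}, and an absorption argument as in Simon \cite{simon}. The time-dependent exponent in Section~\ref{sec:dilute} is borrowed from Gross's proof of hypercontractivity \cite{gross}.

\section{Algebraic structure and local theory}

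\paragraph{Conventions.}
Let $\Sigma$ be the closed simplex of compositions and $\mathcal S=\{r\in[0,\infty)^3:\rho>0\}$. Given $0<L_0<U_0$, we work in the compact convex band
\[
 \K=\{r\in\mathcal S:L_0/2\le\rho\le2U_0\}.
\]
Unless stated otherwise, positive constants $c,C$ depend only on $\Omega$, $p$, $\K$ and the coefficients.

For $z=(x,t)$ with $x\in\bar\Omega$, put $Q_R(z)=D_R(x)\times(t-R^2,t)$. The oscillation of a function is the diameter of its range, and $W^{2,1}_p(D\times I)=W^{1,p}(I;L^p(D))\cap L^p(I;W^{2,p}(D))$.

We have $|D_R(x)|\asymp\min(R,1)^d$. Fix $R_0\le1/2$ so small that, for $R\le R_0$, every $D_R(x)$ is star-shaped with respect to a ball of radius $R/10$. The Sobolev and Gagliardo--Nirenberg inequalities then hold on these sets with scale-invariant constants. All cylinders below have radius at most $R_0$.

We often pass from integrals to point values as follows. For $R\le R_0$ and $0<\omega\le1$,
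\begin{equation}\label{eq:point}
 R\|\nabla v\|_\infty\le K,\quad (|v|^2)_{D_R(x)}\le\omega
 \quad\Longrightarrow\quad |v(x)|\le C(1+K)\,\omega^{1/(d+2)} .
\end{equation}
Indeed, averaging over $D_{\theta R}(x)$ gives $|v(x)|\le C\theta^{-d/2}\omega^{1/2}+CK\theta$, and we take $\theta=\omega^{1/(d+2)}$.

\subsection{The diffusion matrix}\label{sec:algebra}

With $\Pi_y=I-y\one^\top$, the fluxes are $J=N(y)\nabla r$ and $F=A(r)\nabla r$, where
\[
 N(y)=(B_y|_E)^{-1}\Pi_yM,\qquad A(r)=\lambda rm^\top+\nu N(y).
\]

\begin{lemma}\label{lem:algebra}
\leavevmode
\begin{enumerate}
\item[(a)] $N$ is smooth near $\Sigma$ and $A$ is smooth near $\mathcal S$, jointly with the parameters. The eigenvalues of $N(y)|_E$ and $A(r)$ are real and positive for $y\in\Sigma$ and $r\in\mathcal S$.
\item[(b)] $F_i=a_i(r)\nabla r_i+r_iV_i$. Here $a_i>0$ is smooth on $\mathcal S$, and $V_i$ is linear in $\nabla r$ with coefficients smooth on $\mathcal S$.
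\item[(c)] At positive states in $\K$, the production $\mathcal D=\sum_im_i\nabla r_i\cdot F_i/r_i$ satisfies
\[
 \sum_i\frac{|\nabla r_i|^2+|F_i|^2}{r_i}\le C\mathcal D,\qquad
 \mathcal D\ge\lambda|\nabla P|^2+c\nu|J|^2,
\]
with $c$ independent of $\lambda$ and $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For positive $y$ use the inner product $\langle v,v'\rangle_y=\sum_iv_iv_i'/y_i$. Then $\Pi_y$ is the orthogonal projection onto $E$, and
\[
 \langle v,B_yv'\rangle_y=\sum_{i<j}f_{ij}y_iy_j
 \Big(\frac{v_i}{y_i}-\frac{v_j}{y_j}\Big)\Big(\frac{v'_i}{y_i}-\frac{v'_j}{y_j}\Big).
\]
If all $f_{ij}=1$, then $B_y|_E$ is the identity. Hence $B_y|_E$ is self-adjoint with spectrum in $[\min f_{ij},\max f_{ij}]$. Both $N|_E=(B_y|_E)^{-1}(\Pi_yM|_E)$ and
\[
 A=SM,\qquad S=\lambda\rho\,y\one^\top+\nu(B_y|_E)^{-1}\Pi_y,
\]
are therefore products of two positive self-adjoint operators. The spectral bounds of the factors do not depend on $y$. By continuity of eigenvalues, these bounds for $B_y|_E$, $N|_E$ and $A$ persist on the faces. This proves (a). Part (c) follows from
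\[
 \mathcal D=\rho^{-1}\langle M\nabla r,SM\nabla r\rangle_y
 =\lambda|\nabla P|^2+\nu\rho^{-1}\langle B_yJ,J\rangle_y .
\]
For (b), set $f_{ii}=1$ and write the $i$th friction equation as
\[
 \Big(\sum_jf_{ij}y_j\Big)J_i=m_i\nabla r_i+y_i\Big(\sum_jf_{ij}J_j-\nabla P\Big).
\]
The factor on the left is positive on all of $\Sigma$.
\end{proof}

\subsection{Local solutions}

Since $A$ is invertible, the problem is equivalent to
\begin{equation}\label{eq:nondiv}
 r_t=A(r)\Delta r+\sum_k\big(DA(r)\,\partial_kr\big)\partial_kr,\qquad \partial_nr=0 .
\end{equation}

\begin{lemma}\label{lem:local}
Every positive $r^0\in X_\gamma$ has a unique maximal classical solution, on an interval $[0,T_*)$. If $T_*<\infty$, then $r(t)$ cannot converge in $X_\gamma$, as $t\uparrow T_*$, to a function with values in $\mathcal S$.
\end{lemma}

\begin{proof}
This is the standard argument, as in \cite{HMPW}. Let $\mathcal O\subset\{\rho>0\}$ be an open neighborhood of $\mathcal S$ on which $A$ is smooth with spectrum in the open right half-plane. Let $\mathcal V$ be the open set of functions in $X_\gamma$ with values in $\mathcal O$. For $v\in\mathcal V$ the Neumann operator $-A(v)\Delta$ is normally elliptic. It satisfies the Lopatinskii--Shapiro condition, since triangularizing the frozen matrix gives scalar Neumann problems. These two properties imply maximal $L^p$ regularity \cite[Theorem~2.1]{DHP}.

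For a quasilinear equation that is smooth on $\mathcal V$ and has maximal regularity at every point of $\mathcal V$, the results \cite[Theorem~5.1.1, Corollary~5.1.2, Theorem~5.2.1]{PS} give a unique maximal solution in the Sobolev class of Definition~\ref{def:sol}. It lies in $C^1((0,T_*);W^{2,p})$, and it has no limit in $\mathcal V$ if $T_*<\infty$. Solving \eqref{eq:nondiv} for $\Delta r$ shows that $\Delta r$ is continuous in $t>0$ with values in a H\"older space. The elliptic Schauder estimate then gives $r\in C((0,T_*);C^2(\bar\Omega))$.

Suppose a component first vanishes at $t_1$, and take $0<t_0<t_1$. By Lemma~\ref{lem:algebra}(b),
\[
 \partial_tr_i=a_i\Delta r_i+(\nabla a_i+V_i)\cdot\nabla r_i+(\Div V_i)\,r_i ,
\]
with bounded coefficients on $[t_0,t_1]$. The comparison principle gives $r_i\ge e^{-C(t-t_0)}\min r_i(t_0)>0$ there, a contradiction.
\end{proof}

\subsection{Weighted balances}

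For $x_0\in\bar\Omega$ and $0<h\le\infty$, let $\phi$ be the multiple of $e^{-|x-x_0|/h}$ with $\int_\Omega\phi=1$. Thus $|\nabla\phi|\le\phi/h$. For a positive constant vector $q$, let
\[
 H(r|q)=\sum_im_i\big(r_i\log(r_i/q_i)-r_i+q_i\big).
\]
Test the $i$th equation with $\phi\,m_i\log(r_i/q_i)$, and use Lemma~\ref{lem:algebra}(c) and Young's inequality. As long as $r\in\K$, we obtain
\begin{equation}\label{eq:entropy}
 \frac{\dd}{\dd t}\int_\Omega\phi H(r|q)+\frac12\int_\Omega\phi\,\mathcal D
 \le\frac C{h^2}\int_\Omega\phi\sum_ir_i\log^2\frac{r_i}{q_i}.
\end{equation}
For $h=\infty$ the right side is zero.

Next suppose that $\rho_t=\Div(\kappa\nabla\rho+G)$ with zero flux on the wall, $c\le\kappa\le C$ and $L_0\le\rho^0\le U_0$. Test with $\phi(\rho-U_0)_+$ and with $-\phi(L_0-\rho)_+$. The inequalities of Young and Gronwall give
\begin{equation}\label{eq:band}
 \int_\Omega\phi\,\dist\big(\rho(t),[L_0,U_0]\big)^2\le C\int_0^t\!\!\int_\Omega\phi\,|G|^2
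 \qquad\text{for }t\le h^2 .
\end{equation}

\section{Two estimates for nearly triangular systems}\label{sec:estimates}

We use two classical estimates for scalar functions on a cylinder $Q_R$. In both, a boundary condition is imposed only on the part of the lateral boundary that lies in $\partial\Omega$. The constants do not depend on the cylinder.

The first is the De Giorgi--Nash estimate \cite[Chapter~III]{LSU}, \cite[Chapter~VI]{lieberman}. Let $v$ be a weak solution of $v_t=\Div(a\nabla v)$ with zero flux, where $a$ is measurable and $\Lambda^{-1}\le a\le\Lambda$. There are $\beta_0,C>0$, depending on $\Lambda$ and $\Omega$, such that
\begin{equation}\label{eq:DGN}
 \osc_{Q_{\theta R}}v\le C\theta^{\beta_0}\big(|v|^2\big)_{Q_R}^{1/2},\qquad 0<\theta\le\tfrac12 .
\end{equation}
The boundary case follows from the interior one by flattening and even reflection.

The second is the local $L^p$ estimate for the heat equation \cite{solonnikov}, \cite[Chapter~IV]{LSU}. Put $[v]_Q=\|v_t\|_{L^p(Q)}+\|D^2v\|_{L^p(Q)}$. If $v\in W_p^{2,1}(Q_R)$ and $\partial_nv=0$, then
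\begin{equation}\label{eq:CZ}
 [v]_{Q_{R/2}}\le C\big(\|v_t-\Delta v\|_{L^p(Q_R)}+R^{-2}\|v\|_{L^p(Q_R)}\big).
\end{equation}

In this section $u$ has at most three components and $\Lambda\ge1$. Call a measurable matrix field $\Theta$ \emph{$\Lambda$-triangular} if $|\Theta|\le\Lambda$ and, in one fixed orthonormal basis, $\Theta$ is upper triangular with diagonal entries at least $\Lambda^{-1}$. By Schur's theorem, this includes every constant matrix of norm at most $\Lambda$ whose eigenvalues are real and at least $\Lambda^{-1}$.

\begin{lemma}[H\"older estimate]\label{lem:holder}
There are $\eta_1,\beta,C>0$, depending only on $\Lambda$ and $\Omega$, with the following property. Let $u\in W^{2,1}_p(Q_R)$ solve $u_t=\Div(\mathcal A\nabla u+G)$ weakly, with zero flux on the wall. If $|\mathcal A-\Theta|\le\eta_1$ for a $\Lambda$-triangular field $\Theta(x,t)$, then
\[
 \osc_{Q_\ell}u\le C(\ell/R)^\beta\Big(\osc_{Q_R}u+R\|G\|_\infty\Big),\qquad 0<\ell\le R .
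\]
\end{lemma}

\begin{proof}
Work in the triangular basis and replace $u_i$ by $\omega^{-i}u_i$. This multiplies the $(i,j)$ entry of $\mathcal A$ by $\omega^{j-i}$. Choosing $\omega$ small and then $\eta_1$ small, we may assume that $|\mathcal A-\mathcal A_0|\le\eta$. Here $\mathcal A_0$ is diagonal with entries in $[\Lambda^{-1},\Lambda]$, and $\eta\le1/(2\Lambda)$ is at our disposal.

For any cylinder $Q_\ell\subset Q_R$ put $e(\ell)^2=(|u-(u)_{Q_\ell}|^2)_{Q_\ell}$. Since $\mathcal A$ is coercive, testing with $u-(u)_{Q_\ell}$ times a squared cutoff gives
\[
 \ell^2(|\nabla u|^2)_{Q_{\ell/2}}\le C\big(e(\ell)^2+\ell^2\|G\|_\infty^2\big).
\]
Let $v$ be the variational solution in $Q_{\ell/2}$ of
\[
 v_t=\Div\big(\mathcal A_0\nabla v+(\mathcal A-\mathcal A_0)\nabla u+G\big),
\]
with zero flux on the wall and zero values on the rest of the parabolic boundary. The energy inequality and the preceding bound give
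\[
 (|v|^2)_{Q_{\ell/2}}\le C\ell^2\big(\eta^2|\nabla u|^2+|G|^2\big)_{Q_{\ell/2}}
 \le C\big(\eta^2e(\ell)^2+\ell^2\|G\|_\infty^2\big).
\]
Each component of $u-v-(u)_{Q_\ell}$ solves a scalar equation to which \eqref{eq:DGN} applies. Hence, for $\theta\le1/4$,
\[
 e(\theta\ell)\le C\big(\theta^{\beta_0}+\eta\,\theta^{-(d+2)/2}\big)e(\ell)
 +C\theta^{-(d+2)/2}\ell\|G\|_\infty .
\]
Fix $\theta$ and then $\eta$ so that the coefficient of $e(\ell)$ is at most $1/2$. Define $\beta$ by $\theta^\beta=1/2$. Iteration from $\ell=R/2$, at every center $z'$ in the closure of $Q_{R/2}$, gives
\[
 e(\ell)\le C(\ell/R)^\beta\Big(\osc_{Q_R}u+R\|G\|_\infty\Big).
\]
Summing differences of means over dyadic radii gives the same bound for $|u(z')-(u)_{Q_\ell(z')}|$. The assertion follows because $Q_\ell(z')\subset Q_{2\ell}(z)$ for $z'\in Q_\ell(z)$.
\end{proof}

\begin{lemma}[Second derivatives]\label{lem:lp}
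There are $\eta_2,C>0$, depending only on $\Lambda$, $p$ and $\Omega$, with the following property. Let $u\in W_p^{2,1}(Q_R)$ satisfy $\partial_nu=0$ on the wall and
\[
 |u_t-\Theta(t)\Delta u|\le\eta_2|\Delta u|+\Lambda|\nabla u|^2+g,\qquad \osc_{Q_R}u\le\eta_2,
\]
where $\Theta(t)$ is $\Lambda$-triangular and independent of $x$. Then, for every constant vector $q$,
\begin{align}
 [u]_{Q_{R/2}}&\le C\big(\|g\|_{L^p(Q_R)}+R^{-2}\|u-q\|_{L^p(Q_R)}\big),\label{eq:lp}\\
 R\sup_{Q_{R/2}}|\nabla u|&\le C\Big(R^{2-(d+2)/p}\|g\|_{L^p(Q_R)}+\osc_{Q_R}u\Big).\label{eq:grad}
\end{align}
\end{lemma}

\begin{proof}
It suffices to treat $q=(u)_{Q_R}=0$, so that $|u|\le\eta_2$. For $\Lambda^{-1}\le a(t)\le\Lambda$, the time change $t\mapsto\int^ta$ is bi-Lipschitz and turns $\partial_t-a(t)\Delta$ into a multiple of the heat operator. Thus \eqref{eq:CZ} holds for this operator, with $R/(2\Lambda)$ in place of $R/2$. Apply it to the rows of the triangular system, from the last to the first. With $\theta=(2\Lambda)^{-3}$, every cylinder $Q_\ell\subset Q_R$ satisfies
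\[
 [u]_{Q_{\theta\ell}}\le C\big(\|u_t-\Theta\Delta u\|_{L^p(Q_\ell)}+\ell^{-2}\|u\|_{L^p(Q_\ell)}\big).
\]
On each time slice we have the Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN}
 \|\nabla u\|_{L^{2p}(D_\ell)}^2\le C\|u\|_\infty\big(\|D^2u\|_{L^p(D_\ell)}+\ell^{-2}\|u\|_{L^p(D_\ell)}\big).
\end{equation}
It follows that
\begin{equation}\label{eq:absorb}
 \ell^2[u]_{Q_{\theta\ell}}\le C\eta_2\,\ell^2[u]_{Q_\ell}+C\mathcal R,\qquad
 \mathcal R=R^2\|g\|_{L^p(Q_R)}+\|u\|_{L^p(Q_R)} .
\end{equation}
Let $\mathcal N<\infty$ be the supremum of $\ell^2[u]_{Q_\ell(z)}$ over all $z$ and $\ell\le R/2$ with $Q_{2\ell}(z)\subset Q_R$. Such a cylinder $Q_\ell(z)$ is covered by a bounded number of cylinders $Q_{\theta\ell/2}(z')$ with $z'$ in its closure. Each $Q_{\ell/2}(z')$ again competes in the supremum. So \eqref{eq:absorb} gives $\mathcal N\le C\eta_2\mathcal N+C\mathcal R$, and \eqref{eq:lp} follows for small $\eta_2$. Since $p>d+2$, the parabolic Sobolev embedding then gives \eqref{eq:grad}.
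\end{proof}

\begin{corollary}[Small oscillation and continuation]\label{cor:small}
There are $\eta_3,C>0$ such that the maximal solution satisfies
\[
 R\sup_{Q_{R/2}}|\nabla r|\le C\osc_{Q_R}r
\]
on every cylinder $Q_R(x,t)$, $R^2\le t<T_*$, on which $r\in\K$ and $\osc r\le\eta_3$. If $T_*<\infty$, there is no fixed $R$ for which these hypotheses hold for all $x\in\bar\Omega$ and all $t$ close to $T_*$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:lp} to \eqref{eq:nondiv}, with $g=0$ and the constant matrix $\Theta=A(r(x,t))$. Suppose that $T_*<\infty$ and that such an $R$ exists. Cover $\Omega$ by finitely many sets $D_{R/2}(x)$ and let $t\uparrow T_*$ in \eqref{eq:lp}. This gives $r\in W^{2,1}_p(\Omega\times(T_*-R^2/8,T_*))$. By the trace theorem, $r(t)$ converges in $X_\gamma$ to a function with values in $\K$. This contradicts Lemma~\ref{lem:local}.
\end{proof}

\section{Global solutions at finite density}

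In this section $r^0\in X_\gamma$ is positive and $L_0\le\rho^0\le U_0$. Put $R(t)=\frac12\min(\sqrt t,R_0)$. The times in $Q_{R(t)}(x_0,t)$ lie in $(3t/4,t)$. If $h$ is a fixed multiple of $\sqrt t$, then the weight centered at $x_0$ satisfies
\begin{equation}\label{eq:weight}
 \phi\ge c\,R(t)^{-d}\qquad\text{on }D_{2R(t)}(x_0).
\end{equation}

\subsection{Small initial mean oscillation}

\begin{theorem}\label{thm:bmo}
There is $\sigma>0$ such that $[r^0]_{\mathrm{BMO}_2}\le\sigma$ implies $T_*=\infty$.
\end{theorem}

\begin{proof}
Let $\sigma\le1/2$. Let $(0,T)\subset(0,T_*)$ be the largest interval on which
\begin{equation}\label{eq:boot1}
 r\in\K,\qquad R(t)\|\nabla r(t)\|_\infty\le1 .
\end{equation}
Then $T>0$, because $r$ is continuous with values in $C^1(\bar\Omega)$. Fix $x_0\in\bar\Omega$ and $t<T$. For a scale $h$ chosen below, set
\[
 \bar q=(r^0)_{D_h(x_0)},\qquad q=\bar q+\sigma\one .
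\]
The components of $q$ lie in $[\sigma,U_0+1]$. For positive $r\in\K$ we therefore have
\[
 c|r-q|^2\le H(r|q)\le\frac C\sigma|r-q|^2,\qquad
 \sum_ir_i\log^2\frac{r_i}{q_i}\le C\log(1/\sigma)\,H(r|q).
\]
The upper bound for $H$ follows from $\log s\le s-1$. The last inequality follows from $s\log^2s\le C(1+\log_+s)(s\log s-s+1)$.

The means of $r^0$ over $D_{2^kh}(x_0)$ and $D_{2^{k+1}h}(x_0)$ differ by at most $C\sigma$. Summing over dyadic shells gives
\[
 \int_\Omega\phi\,|r^0-\bar q|^2\le C\sum_{k\ge0}2^{kd}e^{-2^{k-1}}(1+k)^2\sigma^2\le C\sigma^2 .
\]
Hence $\mathcal E(s)=\int_\Omega\phi H(r(s)|q)$ satisfies $\mathcal E(0)\le C\sigma$. By \eqref{eq:entropy}, $\mathcal E'\le C_1h^{-2}\log(1/\sigma)\,\mathcal E$, with $C_1$ independent of $h$ and $\sigma$. Choose $h^2=2C_1t$. Then
\[
 \mathcal E(s)\le\sigma^{-1/2}\mathcal E(0)\le C\sigma^{1/2},\qquad 0\le s\le t .
\]
Together with \eqref{eq:weight}, \eqref{eq:boot1} and \eqref{eq:point}, this gives
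\[
 |r-q|\le C\sigma^{1/(2d+4)}\qquad\text{on }Q_{R(t)}(x_0,t).
\]
Note that $L_0\le\one\cdot q\le U_0+3\sigma$. For small $\sigma$ we conclude that $\dist(\rho,[L_0,U_0])\le L_0/4$ on this cylinder. Also the oscillation of $r$ there is so small that Corollary~\ref{cor:small} applies and gives $R(t)|\nabla r(x_0,t)|\le1/2$. Both conditions in \eqref{eq:boot1} have been improved, so $T=T_*$. The oscillation bound and the last assertion of the corollary now give $T_*=\infty$.
\end{proof}

\subsection{Two dilute species}\label{sec:dilute}

After relabeling, the abundant species is the first one.

\begin{theorem}\label{thm:dilute}
There is $\delta_0>0$ such that $r_2^0,r_3^0\le\delta_0$ implies $T_*=\infty$.
\end{theorem}

\begin{proof}
Take $\delta_0<\eta\le1$. Let $(0,T)\subset(0,T_*)$ be the largest interval on which
\begin{equation}\label{eq:boot2}
 r\in\K,\qquad r_2,r_3\le\eta .
\end{equation}
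The constants below do not depend on $\eta$ or $\delta_0$, once $\eta$ is small.

\paragraph{The gradient.}
By Lemma~\ref{lem:algebra}(a),(b), the matrix $\Theta=A(\rho,0,0)$ is upper triangular with uniformly positive diagonal. Moreover $|A(r)-\Theta|\le C\eta$. For small $\eta$, Lemma~\ref{lem:holder} applies on $Q_{R(t)}(x,t)$. It gives a fixed $\theta>0$ such that $\osc r\le\eta_3$ on $Q_{\theta R(t)}(x,t)$ for all $x$ and all $t<T$. Corollary~\ref{cor:small} then gives
\begin{equation}\label{eq:smoothing}
 R(t)\|\nabla r(t)\|_\infty\le C,\qquad 0<t<T .
\end{equation}
It also excludes $T=T_*<\infty$. It remains to improve \eqref{eq:boot2}. Fix $x_0\in\bar\Omega$ and $t<T$, and take $h=\sqrt t$.

\paragraph{The total density.}
The sum of the equations is $\rho_t=\Div(\lambda m_1\rho\nabla\rho+G)$, where
\[
 G=\lambda\rho\sum_{j=2,3}(m_j-m_1)\nabla r_j,\qquad |G|^2\le C\eta\,\mathcal D
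\]
by Lemma~\ref{lem:algebra}(c). Inequality \eqref{eq:entropy} with $q=\one$ gives $\int_0^t\int_\Omega\phi\,\mathcal D\le C$. Combining \eqref{eq:band} with \eqref{eq:weight}, \eqref{eq:smoothing} and \eqref{eq:point}, we obtain
\[
 \dist\big(\rho(x_0,t),[L_0,U_0]\big)\le C\eta^{1/(d+2)} .
\]
Fix $\eta$ so that the right side is at most $L_0/4$.

\paragraph{The dilute species.}
Let $u=r_j$ with $j\in\{2,3\}$. Then $0<u\le1$ and $u_s=\Div(a_j\nabla u+uV_j)$. Suppose first that $t\le R_0^2$, so that $|V_j(s)|^2\le C/s$ for $s\le t$ by \eqref{eq:smoothing}. Put $\vartheta(s)=\sqrt{s/t}$ and $Y=\nabla u/u$. Differentiating the exponent in $u^{1+\vartheta}$ produces $\vartheta'u^{1+\vartheta}\log u\le0$. Therefore
\begin{align*}
 \frac{\dd}{\dd s}\int_\Omega\phi\,u^{1+\vartheta}
 &\le-(1+\vartheta)\int_\Omega u^{1+\vartheta}(\vartheta\phi Y+\nabla\phi)\cdot(a_jY+V_j)\\
 &\le C\int_\Omega\Big(\vartheta|V_j|^2+\frac1{\vartheta h^2}\Big)\phi\,u^{1+\vartheta}
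 \le\frac C{\sqrt{st}}\int_\Omega\phi\,u^{1+\vartheta},
\end{align*}
where Young's inequality absorbed the terms linear in $Y$ into $-\vartheta a_j|Y|^2$. Since $\int_0^t(st)^{-1/2}\,\dd s=2$, we get
\[
 \int_\Omega\phi\,u(t)^2\le C\int_\Omega\phi\,u(0)\le C\delta_0 .
\]
If $t>R_0^2$, conservation of mass gives $\int_\Omega u(t)^2\le\int_\Omega u(t)\le|\Omega|\delta_0$. In both cases \eqref{eq:smoothing} and \eqref{eq:point} give $u(x_0,t)\le C\delta_0^{1/(d+2)}$. This is at most $\eta/2$ for small $\delta_0$. Thus $T=T_*=\infty$.
\end{proof}

\section{Global solutions at low density}

Write $N^*$ for the matrix $N$ at the parameters $(m^*,f^*)$.

\begin{theorem}\label{thm:low}
Suppose that the maps $N^*(y)|_E$, $y\in\Sigma$, have a common eigenvector. Then $(m^*,f^*)$ has an open neighborhood $\mathcal U$ with the following property. For $(m,f)\in\mathcal U$, $\lambda,\nu>0$ and $\Gamma\ge1$, there is $\delta_0>0$ such that the solution with initial value $\delta r^0$ is global whenever $0<\delta\le\delta_0$ and $r^0$ is positive with
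\begin{equation}\label{eq:data}
 r^0\in W^{2,p}_{\mathrm N},\qquad \|r^0\|_{W^{2,p}}\le\Gamma,\qquad \rho^0\ge1/\Gamma .
\end{equation}
\end{theorem}

\begin{lemma}\label{lem:families}
Families \textup{(I)} and \textup{(II)} satisfy the hypothesis of Theorem~\ref{thm:low}.
\end{lemma}

\begin{proof}
We omit the stars. In case (I), take $0\ne\xi\in E$ with $m\cdot\xi=0$. Then $\Pi_yM\xi=M\xi$ and $B_y\xi=a(m\cdot y)M\xi$. In case (II), take $\xi=(0,1,-1)$. Then $\Pi_yM\xi=m_b\xi$ and $B_y\xi=(ay_1+b(y_2+y_3))\xi$. In both cases $N(y)\xi$ is a multiple of $\xi$.
\end{proof}

\subsection{Rescaling and the Gibbs coordinate}

The plane $E$ is two-dimensional. So the hypothesis and Lemma~\ref{lem:algebra}(a) make $N^*(y)|_E$ a $\Lambda$-triangular field, with $\Lambda$ depending only on $(m^*,f^*)$. Let $\eta_1$ be the corresponding threshold of Lemma~\ref{lem:holder}. Choose $\mathcal U$ so that
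\begin{equation}\label{eq:U}
 \big|N(y)|_E-N^*(y)|_E\big|\le\eta_1/2\qquad\text{for all }y\in\Sigma .
\end{equation}
This choice does not involve the data. Fix $(m,f)\in\mathcal U$ and $\Gamma$, and choose $L_0,U_0$ so that \eqref{eq:data} implies $L_0\le\rho^0\le U_0$.

Write the physical solution as $\delta\,r(x,\lambda\delta t)$, and put $\varepsilon=\lambda\delta/\nu$. Then
\begin{equation}\label{eq:scaled}
 r_t=\Div(r\nabla P+\varepsilon^{-1}J),\qquad r(0)=r^0,
\end{equation}
which is \eqref{eq:model} with $(\lambda,\nu)=(1,1/\varepsilon)$. We call $\tau=t/\varepsilon$ the fast time and assume $\varepsilon\le1$. From now on, constants may depend on $\Gamma$ but not on $\varepsilon$.

For $r\in\mathcal S$, the curve $s\mapsto(e^{s/m_i}r_i)_i$ crosses every positive level of $\rho$ exactly once, transversally. Let $W(r)\in\Sigma$ be its point on the level $\rho=1$. By the implicit function theorem, $r\mapsto(\rho,W(r))$ is smooth and has a smooth inverse $\Psi(\rho,w)$, also at the faces of $\mathcal S$. The tangent to the curve is $M^{-1}r$, and $\Pi_yr=0$. Hence
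\[
 \Psi_\rho=\frac{M^{-1}r}{\sum_ir_i/m_i},\qquad
 DW(r)\,M^{-1}r=0,\qquad N(y)\Psi_\rho=0,\qquad DW|_E=\Psi_w^{-1}.
\]
Set $w=W(r)$, so that $\partial_nw=0$ and $\partial_n\rho=0$. Using $M\nabla r=B_yJ+y\nabla P$, we find
\begin{equation}\label{eq:wJ}
 \nabla w=DW(r)\,M^{-1}B_yJ,\qquad J=N(y)\Psi_w\nabla w .
\end{equation}
As long as $r\in\K$, the sum of the equations \eqref{eq:scaled} reads
\begin{equation}\label{eq:rho}
 \rho_t=\Div(\rho\nabla P)=\Div\big(\kappa(r)\nabla\rho+G\big),\qquad
 \kappa(r)=\frac{\rho^2}{\sum_ir_i/m_i},\qquad |G|\le C|\nabla w| ,
\end{equation}
with $G=\rho\,m^\top\Psi_w\nabla w$. Expand \eqref{eq:rho} and $w_\tau=DW(r)\Div(J+\varepsilon r\nabla P)$. This gives
\begin{align}
 |\rho_t-\kappa(r)\Delta\rho|&\le C\big(|\nabla\rho|^2+|\nabla w|^2+|\Delta w|\big),\label{eq:slow}\\
 |w_\tau-\widetilde N(r)\Delta w|&\le C\big(|\nabla w|^2+|\nabla\rho|^2+\varepsilon|\Delta\rho|+\varepsilon|\Delta w|\big),\label{eq:fast}
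\end{align}
where $\widetilde N=\Psi_w^{-1}(N|_E)\Psi_w$ has real positive eigenvalues. The coordinate $w$ is used because $\Delta\rho$ enters \eqref{eq:fast} only with the factor $\varepsilon$.

\subsection{Estimates under a bound on the density gradient}

Let $K$ exceed $\|\nabla\rho^0\|_\infty$ for all data in \eqref{eq:data}. Call $[0,T]\subset[0,T_*)$ a \emph{$K$-interval} if $r\in\K$ and $|\nabla\rho|\le K$ on it. On such an interval, \eqref{eq:entropy} with $h=\infty$ and the second inequality of Lemma~\ref{lem:algebra}(c) bound the integral of $|\nabla P|^2+\varepsilon^{-1}|J|^2$. By \eqref{eq:wJ} and $M\nabla r=B_yJ+y\nabla P$, we obtain
\begin{equation}\label{eq:dissipation}
 \int_0^T\!\!\int_\Omega\big(|\nabla r|^2+\varepsilon^{-1}|\nabla w|^2\big)\,\dd x\,\dd t\le C ,
\end{equation}
with $C$ independent of $K$ and $T$.

\begin{lemma}\label{lem:K}
There are $\varepsilon_K,C_K>0$, independent of $T$ and of the data in \eqref{eq:data}, such that for $\varepsilon\le\varepsilon_K$ the following hold on every $K$-interval.
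\begin{enumerate}
\item[(a)] $\dist(\rho,[L_0,U_0])\le L_0/4$.
\item[(b)] The function $\rho$ of $(x,t)$ and the function $r$ of $(x,\tau)$ have a modulus of continuity independent of $\varepsilon$, $T$ and the data.
\item[(c)] $[\rho]_{\Omega\times(0,T)}\le C_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $r$ to negative times by $r^0$. Since $r^0\in W^{2,p}_{\mathrm N}$, the extension is locally in $W_p^{2,1}$. Cylinders may therefore reach below $t=0$.

(a) Apply \eqref{eq:band} with $h=\infty$ to \eqref{eq:rho}. By \eqref{eq:dissipation}, the right side is at most $C\varepsilon$. Then \eqref{eq:point} bounds the distance by $C_K\varepsilon^{1/(d+2)}$.

(b) Test $\rho_t=\Div(\rho\nabla P)$ with a bump function of mass one supported in $D_\ell(x)$. By \eqref{eq:dissipation} and $|\nabla\rho|\le K$,
\[
 |\rho(x,t)-\rho(x,t')|\le CK\ell+C\ell^{-1-d/2}|t-t'|^{1/2},\qquad 0<\ell\le R_0 .
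\]
This gives a modulus for $\rho$ in $(x,t)$, and hence in $(x,\tau)$. The remaining part $v=r-\rho\one/3$ takes values in $E$ and solves
\[
 v_\tau=\Div(J+\varepsilon v\nabla P)=\Div\big((N(y)+\varepsilon vm^\top)\nabla v+G'\big),\qquad |G'|\le CK .
\]
By \eqref{eq:U}, for small $\varepsilon$ the matrix on $E$ is within $\eta_1$ of $N^*(y)|_E$. For $\tau<0$ the same form holds with the matrix $N^*(y^0)|_E$ and $G'=-N^*(y^0)\nabla v^0$. Lemma~\ref{lem:holder} with $R=R_0$ gives a H\"older modulus for $v$ in $(x,\tau)$.

(c) Let $\|\cdot\|$ be the norm of $L^p(\Omega\times(0,T))$ with respect to $\dd x\,\dd t$. Let $\bar r\in\K$ be the conserved mean of $r$, with total density $\bar\rho$, and put $\bar w=W(\bar r)$. The function $r$ is bounded and $|\nabla\rho|\le K$. So Poincar\'e's inequality and \eqref{eq:dissipation} give
\begin{equation}\label{eq:lower}
 \|\rho-\bar\rho\|+\|w-\bar w\|+\big\||\nabla\rho|^2\big\|\le C_K .
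\end{equation}

By (b), there is a radius $R$, depending on $K$ but not on $\varepsilon$, such that Lemma~\ref{lem:lp} applies to $w-\bar w$ on every cylinder $Q_R(z)$ in the variables $(x,\tau)$. Here we use \eqref{eq:fast}, with the constant matrix $\Theta=\widetilde N(r(z))$ and
\[
 g=C\big(|\nabla\rho|^2+\varepsilon|\Delta\rho|+\varepsilon|\Delta w|\big)\quad(\tau>0),\qquad
 g=C|\Delta w^0|\quad(\tau<0).
\]
Cover $\Omega\times(0,T/\varepsilon)$ by cylinders $Q_{R/2}(z)$ such that the $Q_R(z)$ have bounded overlap and lie in $\Omega\times(-1,T/\varepsilon)$. Sum the $p$th powers of \eqref{eq:lp}, and multiply by $\varepsilon$ to return to the time $t$. With \eqref{eq:lower} this yields
\begin{equation}\label{eq:loop1}
 \|D^2w\|\le C_K\big(1+\varepsilon\|D^2\rho\|+\varepsilon\|D^2w\|\big).
\end{equation}

Next use \eqref{eq:slow} on cylinders $Q_R(x_0,t_0)$ in the variables $(x,t)$, with $\Theta(t)=\kappa(r(x_0,t))$. This coefficient may vary rapidly in time, which Lemma~\ref{lem:lp} permits. By (b), the oscillation of $\rho$ and the difference $\kappa(r)-\Theta$ are at most $\eta_2$, after decreasing $R$ independently of $\varepsilon$. Take $g=C(|\nabla w|^2+|\Delta w|)$ for $t>0$ and $g=C|\Delta\rho^0|$ for $t<0$, and sum as before. By \eqref{eq:GN} on $\Omega$ and \eqref{eq:lower}, we have $\||\nabla w|^2\|\le C_K(1+\|D^2w\|)$. Hence
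\begin{equation}\label{eq:loop2}
 \|\rho_t\|+\|D^2\rho\|\le C_K\big(1+\|D^2w\|\big).
\end{equation}
All these norms are finite because $T<T_*$. For small $\varepsilon$, \eqref{eq:loop1} and \eqref{eq:loop2} give (c).
\end{proof}

\subsection{Closing the gradient bound}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Suppose the theorem fails. Then there are $\varepsilon_k\to0$ and data satisfying \eqref{eq:data} whose solutions $r^{(k)}$ of \eqref{eq:scaled} have finite lifespans. Fix any $K$ as above. We show that $K\le K_0$ for a constant $K_0$ independent of $K$, which is absurd.

For large $k$, let $T_k$ be the supremum of the endpoints of the $K$-intervals. It is smaller than the lifespan, by Lemma~\ref{lem:K}(b) and Corollary~\ref{cor:small} at the fixed value $\varepsilon_k$. Thus $[0,T_k]$ is a $K$-interval that cannot be extended. By Lemma~\ref{lem:K}(a), this forces $\|\nabla\rho^{(k)}(T_k)\|_\infty=K$.

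Extend to negative times as before. On $Q=\Omega\times(-1,0)$ put
\[
 u_k=\rho^{(k)}(\cdot,T_k+\cdot),\qquad w_k=w^{(k)}(\cdot,T_k+\cdot),\qquad
 \kappa_k=\kappa(\Psi(u_k,w_k)).
\]
By Lemma~\ref{lem:K}(c), the $u_k$ are bounded in $W^{2,1}_p(Q)$. Pass to a subsequence along which
\begin{itemize}
\item $u_k\to u$ weakly in $W^{2,1}_p(Q)$, and hence strongly in $C([-1,0];C^1(\bar\Omega))$;
\item $\kappa_k\to\bar\kappa$ weakly-$*$ in $L^\infty(Q)$;
\item the initial total densities converge weakly in $W^{2,p}$ to some $u^0$, and $\min(T_k,1)\to t_*$.
\end{itemize}
Then $\|\nabla u(0)\|_\infty=K$ and $\partial_nu=0$. The remaining constants in this proof are independent of $K$.

Consider first $-t_*<t<0$. By \eqref{eq:dissipation}, $\nabla w_k\to0$ in $L^2$ there. So \eqref{eq:rho} passes to the limit as
\begin{equation}\label{eq:limit}
 u_t=\Div(\bar\kappa\nabla u),\qquad c\le\bar\kappa\le C,
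\end{equation}
with zero flux on the wall. We also have
\[
 |\kappa_k(x,t)-\kappa_k(x',t)|\le C|u_k(x,t)-u_k(x',t)|+C|w_k(x,t)-w_k(x',t)| .
\]
By Poincar\'e's inequality, the last term tends to zero in $L^2$ with respect to $(x,x',t)$. Therefore, almost everywhere,
\begin{equation}\label{eq:kappa}
 |\bar\kappa(x,t)-\bar\kappa(x',t)|\le C|u(x,t)-u(x',t)| .
\end{equation}
In particular $\bar\kappa(\cdot,t)$ is Lipschitz for almost every $t$, and $|\nabla\bar\kappa|\le C|\nabla u|$.

For $t<-t_*$ we have $u=u^0$, and we redefine $\bar\kappa=1$. Then \eqref{eq:kappa} holds on all of $Q$. So does \eqref{eq:limit}, once the bounded flux $-\nabla u^0$ is added for $t<-t_*$. Moreover
\[
 |u_t-\bar\kappa\Delta u|\le C|\nabla u|^2+|\Delta u^0|\qquad\text{in }Q .
\]
Since $0\le u\le2U_0$, Lemma~\ref{lem:holder} gives $\osc u\le CR^\beta$ on every cylinder $Q_R(x_0,0)$. By \eqref{eq:kappa}, $\bar\kappa$ differs there from $\Theta(t)=(\bar\kappa(t))_{D_R(x_0)}$ by at most $CR^\beta$. Hence Lemma~\ref{lem:lp} applies with $g=|\Delta u^0|$ and a radius independent of $K$. Estimate \eqref{eq:grad} gives $K=\|\nabla u(0)\|_\infty\le K_0$, as claimed.
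\end{proof}

\end{document}
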